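# Supermagic labelings with optimal swap-robustness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Zhang and Ge constructed edge labelings of $K_n$ whose vertex sums differ by at most $7n$ and whose robustness ratio is at most $\frac12+\varepsilon$. We reduce $7n$ to its minimum possible value, $0$ or $1$, and attain ratio $\frac12$ with the optimal second-order term. A single labeling has $p$-robustness at most $pn+4p^2+O(p)$ for every $p$, and the coefficient $4$ cannot be lowered. The corresponding results hold for all large regular Turán graphs and, with vertex sums differing by at most $2$, for all large regular graphs of linear degree.

## 1. Introduction

Throughout, $G=(V,E)$ is a simple $d$-regular graph with $n$ vertices and $N=nd/2$ edges. A *labeling* is a bijection $t:E\to[N]$. Let $S_v$ be the set of labels at $v$, let $s(v)$ be their sum, and put
$$\alpha(t)=\max_v s(v)-\min_v s(v).$$
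The labeling is *supermagic* if $\alpha(t)=0$. The mean vertex sum is $\mu=d(N+1)/2$. Hence $\alpha(t)\ge\alpha_0$, where $\alpha_0=0$ if $\mu$ is an integer and $\alpha_0=1$ otherwise. For $K_n$, we have $\alpha_0=1$ exactly when $4\mid n$.

A *$p$-swap* is a permutation $\pi$ of $[N]$ with $|\pi(x)-x|\le p$ for all $x$. The *$p$-robustness* of $t$ is
$$R(p,t)=\max\{\alpha(\pi\circ t):\pi\text{ is a }p\text{-swap}\}.$$
Wei, Zhang and Ge [1] introduced this quantity to measure access imbalance in a storage system when popularity ranks drift. They call $p=p(n)$ *admissible* if $p\to\infty$ and $p=o(n)$. The *robustness ratio* of a sequence of labelings $t_n$ of $K_n$ is $\limsup R(p,t_n)/(2pn)$.

### Previous results

Labelings of $K_n$ with $\alpha=\alpha_0$ exist for $n\ge6$, by work of Stewart [2] and Colbourn [3]. Ivančo [4] characterized the supermagic regular Turán graphs. The best bounds on robustness that I know are the following, from [1].

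* Every labeling of $K_n$ satisfies $R(p,t)\ge(n-2p-19)p-\alpha(t)$.
* For every $\varepsilon>0$ there are labelings of $K_n$ with $\alpha\le7n$ and ratio at most $\frac12+\varepsilon$ for all admissible $p$. This is the main theorem of [1]. Tuning its recursion to a given admissible $p$ yields $R\le pn+O(n+p^2\log(n/p))$.
* The constructions of [2, 3] have the worst possible ratio, $1$, for admissible $p=O(\sqrt n)$.

Problems (1)–(3) of [1] ask for faster convergence to $\frac12$, for robust labelings with $\alpha=o(n)$, and for a solution for all Turán graphs $T(r,n)$ with $r\mid n$. The authors note that their method covers the case $4r\mid n$. We solve all three problems for large $n$.

### New results

**Theorem 1.** There is an absolute constant $\eta>0$ such that, for all large $n$, the graph $K_n$ has a labeling $t_n$ with the following properties.

1. It is supermagic if $4\nmid n$, and $\alpha(t_n)=1$ if $4\mid n$.
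2. $R(p,t_n)\le(n+2)p+4p^2+1$ for every $p\ge1$.
3. $R(p,t_n)=pn+4p^2+O(p)$ uniformly for $1\le p\le\eta n$.

The coefficient $4$ is optimal: if any labelings $t'_n$ of $K_n$ satisfy $R(p,t'_n)\le pn+O(p^2)$ for each admissible $p$, then $R(p,t'_n)\ge pn+(4-o(1))p^2$ for each admissible $p$.

In particular, the ratio of $t_n$ is exactly $\frac12$ for every $p=o(n)$, including constant $p$. Theorem 1 follows from two more general results.

**Theorem 2.** For each $\delta\in(0,1)$ there is $C_\delta$ such that, if $n$ is large and $d\ge\delta n$, then $G$ has a labeling with
$$\alpha(t)\le2,\qquad R(p,t)\le pd+4p^2+C_\delta p\quad\text{for all }p\ge1.$$
If $G=T(r,n)$ with $2\le r\le n$ and $r\mid n$, and $n$ exceeds an absolute constant, then one can achieve
$$\alpha(t)=\alpha_0,\qquad R(p,t)\le(d+3)p+4p^2+\alpha_0\quad\text{for all }p\ge1.$$

**Theorem 3.** Let $t$ be any labeling of $G$.

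(a) If $1\le p\le d/10$, then $R(p,t)\ge pd+2p^2-13p$.

(b) For all $\delta,C>0$ there are $\eta,C'>0$, independent of $G$ and $t$, with the following property. If $d\ge\delta n$, $2\le q\le p\le\eta n$ and $R(q,t)\le qd+Cq^2$, then
$$R(p,t)\ge pd+4p^2-C'pq.$$

The bound $\alpha\le2$ in Theorem 2 is best possible in general. Take two disjoint copies of $K_m$ with $m\equiv3\pmod 4$. Then $\mu$ is an odd integer, so $\alpha\le1$ would force every vertex sum to equal $\mu$. But the vertex sums in one copy have even total, whereas $m\mu$ is odd.

The optimality of $4$ concerns labelings that serve all admissible $p$, as in the main theorem of [1]. For a labeling tailored to one admissible $p$, our results place the best coefficient between $2$ and $4$, and we do not determine it.

The use of long intervals of labels comes from [1]. The placement of exceptional edges in the middle of the label range comes from [1, 2]. Our switches are an instance of the absorption method, and random choices within pairs of labels were used for antimagic labelings in [5]. Besides Hall's theorem and Hoeffding's inequalities [6], we use the following consequence of a theorem of Win [7].

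> A connected graph on $h$ vertices with minimum degree at least $(h-1)/\Delta$, where $\Delta\ge2$ is an integer, has a spanning tree of maximum degree at most $\Delta$.

## 2. The effect of a swap on one set

Write $x_+=\max(x,0)$. For $S\subseteq[N]$, put $\bar S=[N]\setminus S$. With maxima taken over $p$-swaps, define
$$U(S)=\max_\pi\sum_{x\in S}(\pi(x)-x),\qquad D(S)=\max_\pi\sum_{x\in S}(x-\pi(x)).$$

**Lemma 4.** We have
$$U(S)=\sum_{c=0}^N\min\{|S\cap(c-p,c]|,\ |\bar S\cap(c,c+p]|\},$$
$$D(S)=\sum_{c=0}^N\min\{|S\cap(c,c+p]|,\ |\bar S\cap(c-p,c]|\}.$$
In particular, $U(S),D(S)\le p^2$ if $S$ is an interval.

*Proof.* By reflection it suffices to treat $U$. Let $f_S(c)$ count the elements of $S$ that are at most $c$. Then
$$\sum_{x\in S}(\pi(x)-x)=\sum_{c=0}^N\bigl(f_S(c)-f_{\pi(S)}(c)\bigr).$$
For $0\le c\le N$, every $p$-swap satisfies
$$f_{\pi(S)}(c)\ge F(c):=\max\{f_S(c-p),\ c-f_{\bar S}(c+p)\}.$$
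The claimed summand is $f_S(c)-F(c)$, which proves the upper bound.

The function $F$ has increments in $\{0,1\}$, with $F(0)=0$ and $F(N)=|S|$. Thus $F=f_T$ for some $T\subseteq[N]$ of size $|S|$. Moreover,
$$f_S(c-p)\le f_T(c)\le f_S(c),\qquad f_{\bar S}(c)\le f_{\bar T}(c)\le f_{\bar S}(c+p).$$
So the increasing bijections $S\to T$ and $\bar S\to\bar T$ move each element by at most $p$. Together they form a swap attaining the bound.

If $S=[a,b]$, the summand is at most $(p-|c-b|)_+$. These numbers sum to at most $p^2$. ∎

## 3. The construction

By Lemma 4, it suffices to balance the vertex sums while placing $d/2-O(1)$ of each vertex's labels in two intervals. We orient $G$ and put these intervals on the outgoing arcs. We then correct the sums by exchanging labels between arcs with a common tail, which preserves the intervals.

### 3.1 Frames

Let $N^+(u)$ denote the out-neighborhood of $u$. A *$\gamma$-frame* for $G$ consists of:

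* an orientation in which in-degree and out-degree differ by at most $1$ at every vertex;
* a partition $V=X_1\cup\dots\cup X_k$ with all $|X_i|\ge\gamma n$;
* for each $i$, a tree $T_i$ on $X_i$ of maximum degree at most $1/\gamma$, not necessarily a subgraph of $G$.

We require that, for each edge $f=vv'$ of $T_i$, the set
$$V_f=\{u:\ u\to v,\ u\to v',\ |N^+(u)\cap X_i|\ge\gamma n\}$$
has at least $\gamma n$ elements.

**Lemma 5.** If $d\ge\delta n$ and $n$ is large, then $G$ has a $\gamma$-frame with $\gamma=\gamma(\delta)>0$. For large $n$ and $r\mid n$, the graph $T(r,n)$ has a $\frac1{10}$-frame with one class if $r\ge3$, and with the two sides as classes if $r=2$.

*Proof.* Represent $T(r,n)$ on $\mathbb Z_n$, with the residue classes modulo $r$ as parts. Orient $u\to u+j$ for $0<j<n/2$ with $r\nmid j$. Orient any edges of difference $n/2$ arbitrarily.

If $r\ge3$, use the path $0,1,\dots,n-1$. Consecutive vertices have at least $n/6-O(1)$ common in-neighbors. If $r=2$, use the paths $0,2,\dots,n-2$ and $1,3,\dots,n-1$. Consecutive vertices then have $n/4-O(1)$ common in-neighbors. In both cases, each vertex has at least $n/4-1$ out-neighbors, all in one class.

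For general $G$, the standard Euler-tour argument gives an orientation as required. All in- and out-degrees are at least $0.45\delta n$. Let $a(v,v')$ be the number of common in-neighbors of $v$ and $v'$. Put $\gamma_j=(\delta/10)^{j+2}$, and let the graph $H_j$ join distinct $v,v'$ when $a(v,v')\ge\gamma_jn$.

For each $v$ we have $\sum_{v'}a(v,v')\ge\delta^2n^2/5$, and every term is at most $n$. Hence $H_0$ has minimum degree at least $\delta^2n/10$, so it has at most $10/\delta^2$ components. Since $H_0\subseteq H_1\subseteq\cdots$, there is $j\le10/\delta^2$ such that $H_j$ and $H_{j+1}$ have the same components $X_1,\dots,X_k$. By Win's theorem, $H_j[X_i]$ has a spanning tree $T_i$ of maximum degree at most $\lceil10/\delta^2\rceil$.

If $v\in X_i$, then $\sum_{v'\notin X_i}a(v,v')\le\gamma_{j+1}n^2$. So at most $\gamma_jn/2$ in-neighbors of $v$ have $\delta n/5$ or more out-neighbors outside $X_i$. Every other in-neighbor has at least $\delta n/4$ out-neighbors in $X_i$. Thus $\gamma=\frac12\gamma_{\lfloor10/\delta^2\rfloor}$ works. ∎

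### 3.2 Exact balancing

**Proposition 6.** Fix $\gamma>0$. Suppose that $n$ is large and $G$ has a $\gamma$-frame. Put
$$L_u=\sum_i\bigl\lfloor|N^+(u)\cap X_i|/2\bigr\rfloor.$$
Then $G$ has a labeling with $\alpha\le2$ in which each $S_u$ contains two disjoint intervals of size $L_u$. If $k=1$, or if $G$ is bipartite with sides $X_1,X_2$, one can achieve $\alpha=\alpha_0$.

*Proof.* Implied constants depend only on $\gamma$. Note that $k=O(1)$, $L_u=\Theta(n)$ and $L_u\le n/4$. We use the centered labels
$$\Lambda=\{j-(N+1)/2:j\in[N]\}.$$
Write $\sigma(v)=s(v)-\mu$ for the centered vertex sum, and $\sigma(Y)=\sum_{v\in Y}\sigma(v)$.

**Step 1: allocate intervals.** Let $w=\lceil n^{2/3}\rceil$. Order the vertices $u_1,\dots,u_n$ so that each $V_f$ contains at least $\gamma w/2$ of the first $w$ vertices. A random order works, by Hoeffding's inequality for sampling without replacement and a union bound.

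Put $\ell=N-2\sum_uL_u\le kn$, and reserve the middle $\ell$ elements of $\Lambda$. Cut the remaining positive elements, in increasing order, into intervals $I_{u_1},\dots,I_{u_n}$ with $|I_u|=L_u$. For $j\ge2$, every $x\in I_{u_j}$ satisfies
$$x=\Theta(jn),\qquad 2x\le\ell+jn/2.\tag{1}$$
The labels in $I_u\cup(-I_u)$ will all go on arcs leaving $u$.

**Step 2: choose switches.** A *switch* for a tree edge $f=vv'$ is a pair of arcs $u\to v$, $u\to v'$ with $u\in V_f$. We call $u$ its *owner*. Let $m=\lceil n^{5/6}\rceil$. For every tree edge we choose the following switches, with no arc used twice.

| Kind | Number | Index $j$ of the owner $u_j$ |
|---|---|---|
| small | $2m$ | $j>\gamma n/2$ |
| medium | $\lceil n^{1/2}\rceil$ | $\gamma w/4<j\le w$ |
| large | $\lceil n^{0.95}\rceil$ | $j>\gamma n/2$ |

Choose them greedily, all medium switches first, always taking an available owner with the fewest switches so far.

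A medium switch has at least $\gamma w/4$ candidate owners. Since the trees have bounded degree, only $O(n^{1/2})$ candidates are excluded by used arcs. There are $O(n^{3/2})$ medium switches in total, so each vertex receives $O(n^{5/6})$ of them.

Each later switch has at least $\gamma n/2$ candidates, of which $O(n^{0.95})$ are excluded. There are $O(n^{1.95})$ switches in total. So the procedure succeeds, and each vertex owns $O(n^{0.95})=o(n)$ switches.

Next, for each small switch with owner $u$ and heads in $X_i$, choose two further unused arcs from $u$ into $X_i$, called its *mirror*. This is possible because $|N^+(u)\cap X_i|\ge\gamma n$.

Root each $T_i$ and list $X_i$ in depth-first preorder. For each $u$ and $i$, sort the unused arcs from $u$ into $X_i$ by their heads and pair them consecutively. These are the *ordinary pairs*. If one arc remains, call it *spare*. There are exactly $\ell$ spare arcs, and exactly $2L_u$ non-spare arcs leave $u$.

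**Step 3: distribute labels.** For each tree edge, designate $m$ of its small switches to have gap $a=1$ and the other $m$ to have gap $a=m$. At each vertex $u$, proceed as follows.

* For a small switch of gap $a$, choose unused $x,x+a\in I_u$ and a random sign $\xi$. Allocate $\{\xi x,\xi(x+a)\}$ to the switch. Label its mirror arcs $-\xi x$ and $-\xi(x+a)$, in a fixed order. Such an $x$ exists because $a=o(n)$ and only $o(n)$ elements of $I_u$ have been used.
* For a medium or large switch, choose an unused $x\in I_u$ and allocate $\{x,-x\}$. Its gap is the integer $2x$.
* For an ordinary pair, choose an unused $x\in I_u$ and a random sign $\xi$. Label its arcs $\xi x$ and $-\xi x$, in a fixed order.

All signs are uniform and independent, and the values $x$ are chosen before the signs. This uses exactly $I_u\cup(-I_u)$. Each switch has two possible *settings*, according to which arc receives which allocated label. We leave the settings open.

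The *type* of a spare arc is the unordered pair of classes containing its ends. Pair up spare arcs of equal type, leaving at most $k^2$ unpaired. Give the unpaired arcs the middlemost reserved labels, and give each pair two opposite reserved labels.

Let $z_e$ be the centered label of $e$. The non-spare arcs leaving any vertex have total label zero. So for every $Y\subseteq V$ and all settings,
$$\sigma(Y)=\sum_{\substack{e\text{ non-spare}\\ \text{head}(e)\in Y}}z_e+\sum_{e\text{ spare}}|e\cap Y|\,z_e.\tag{2}$$
For $Y=X_i$, the first sum vanishes and the paired spare arcs cancel. Thus $\sigma(X_i)$ is independent of the signs and settings, and $|\sigma(X_i)|\le k^4$.

Choose targets $\tau(v)\in\mathbb Z-\mu$ that differ by at most $1$ within each $X_i$ and satisfy $\tau(X_i)=\sigma(X_i)$. Their mean on each class is $o(1)$, so $|\tau(v)|\le1$.

In the two special cases of the proposition, $\sigma(X_i)$ is a multiple of $\sum_{z\in\Lambda}z=0$. The targets are then all $0$ if $\alpha_0=0$, and all $\pm\frac12$ if $\alpha_0=1$. It therefore remains to achieve $\sigma=\tau$.

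**Step 4: fix the signs.** For an edge $f$ of $T_i$, let $Y_f$ be the vertex set of the subtree below $f$. Let $\bar\sigma(Y_f)$ be the right side of (2) when both arcs of every switch are given the average of its two labels.

Medium and large switches contribute zero to $\bar\sigma(Y_f)$. Spare arcs contribute $O(n^2)$. Each small switch, together with its mirror, contributes its sign times a fixed number of size $O(N)$.

An ordinary pair contributes zero unless exactly one head lies in $Y_f$. In that case it contributes its sign times a fixed number of size $O(N)$. Since $Y_f$ is an interval of the preorder, each vertex is the tail of at most two such pairs.

Hence the random part of $\bar\sigma(Y_f)$ is a sum of $O(n^{11/6})$ independent mean-zero terms of size $O(N)$. By Hoeffding's inequality and a union bound, we can fix the signs so that, for every $f$,
$$|\bar\sigma(Y_f)|=O(Nn^{11/12}\log n)=o(n^{2.95}).\tag{3}$$

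**Step 5: fix the settings.** List the gaps of the switches for $f$ in the following order, using (1) for the last two groups:

* $m$ gaps equal to $1$;
* $m$ gaps equal to $m$;
* the medium gaps, each at most $n^{5/3}\le m^2$, with total $\Omega(n^{13/6})$;
* the large gaps, each at most $N$, with total $\Omega(n^{2.95})$.

Every gap is at most one more than the sum of its predecessors. By induction, every integer between $0$ and the total $\Gamma_f=\Omega(n^{2.95})$ is a subset sum of the gaps.

A switch for $f$ has exactly one head in $Y_f$. A switch for any other tree edge has both heads or neither in $Y_f$, so its setting does not affect $\sigma(Y_f)$. By setting the switches for $f$, we can therefore give $\sigma(Y_f)$ any value in
$$\bar\sigma(Y_f)-\Gamma_f/2+\{0,1,\dots,\Gamma_f\}.$$
These values lie in $\mathbb Z-|Y_f|\mu$, as does $\tau(Y_f)$. By (3) and $|\tau(Y_f)|\le n$, they include $\tau(Y_f)$.

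We thus arrange $\sigma(Y_f)=\tau(Y_f)$ for all $f$ simultaneously. Also $\sigma(X_i)=\tau(X_i)$. Subtracting the subtrees at the children of $v$ from the subtree at $v$ gives $\sigma(v)=\tau(v)$. ∎

**Proof of Theorem 2.** Apply Lemma 5 and Proposition 6. By Lemma 4, a $p$-swap changes $s(u)$ by at most $2p^2+p(d-2L_u)$. Since $2L_u\ge(d-1)/2-k$,
$$R(p,t)\le\alpha(t)+4p^2+p(d+1+2k).$$
In the Turán frames, each vertex has all its out-neighbors in one class. So $k$ can be replaced by $1$ in this estimate, and $\alpha(t)=\alpha_0$. ∎

## 4. Lower bounds

### 4.1 Moving two sets at once

**Lemma 7.** Let $A,B\subseteq[N]$ be disjoint, and let $P$ count the pairs $(a,b)\in A\times B$ with $0<b-a<4p$. Some $p$-swap $\pi$ satisfies
$$\sum_{a\in A}(\pi(a)-a)+\sum_{b\in B}(b-\pi(b))\ge U(A)+D(B)-P.$$

*Proof.* Let the swaps $\varphi$ and $\psi$ attain $U(A)$ and $D(B)$, respectively. Put $\beta(a)=|B\cap(a,a+4p)|$. For $x\in[N]$, let $J_x$ consist of the $y\in[N]\cap[x-p,x+p]$ that also satisfy
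$$y\ge\varphi(x)-\beta(x)\ \text{ if }x\in A,\qquad y\le\psi(x)\ \text{ if }x\in B.$$
Each $J_x$ is a nonempty interval, with $\min J_x\le\varphi(x)$ and $\max J_x\ge\psi(x)$.

A system of distinct representatives of the $J_x$ gives the required swap. By Hall's theorem, it suffices to show that for each interval $J=[l,r]\subseteq[N]$, the set $X=\{x:J_x\subseteq J\}$ has size at most $|J|$.

Every $x\in X$ satisfies $\varphi(x)\ge l$ and $\psi(x)\le r$. This settles the cases $l=1$ and $r=N$, so assume $1<l\le r<N$.

Suppose $|J|\ge2p$. The $l-1$ elements that $\varphi$ maps below $l$ are at most $l+p-1$ and lie outside $X$. So $X$ has at most $p$ elements below $l+p$. Similarly, using $\psi$, it has at most $p$ elements above $r-p$. There are $|J|-2p$ integers in $[l+p,r-p]$, so $|X|\le|J|$.

Suppose $|J|<2p$. Then $X\subseteq A\cup B$, because every other $J_x$ has size $2p+1$ or contains $1$ or $N$. If $X\subseteq B$, then $\psi$ maps $X$ into $J$, and we are done.

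Otherwise, take any $a\in X\cap A$. Since $r<N$, we have $a+p\in J$, and so $a-p<l$. As $l>1$, this forces $\varphi(a)-\beta(a)\ge l$. Every $b\in X\cap B$ has $b-p\in J$, so $0<b-a<4p$. Hence $\beta(a)\ge|X\cap B|$. Thus $\varphi$ maps the nonempty set $X\cap A$ into $[l+|X\cap B|,r]$, and $|X|\le|J|$. ∎

### 4.2 Windows, and the proof of Theorem 3(a)

Assume $p\le d/10$. For $c\in\mathbb Z$, define the *window* $W_c=(c-p,c+p]\cap\mathbb Z$, and put
$$g_p(S)=\sum_{c\in\mathbb Z}(|S\cap W_c|-p)_+.$$
Call $v$ *heavy* at $c$ if $|S_v\cap W_c|>p$. This requires $1\le c<N$. Since $|S_u\cap S_v|\le1$ for $u\ne v$, at most one vertex is heavy at each $c$. In particular, $\sum_vg_p(S_v)\le pN$.

For $p\le c\le N-p$, the two summands in Lemma 4 add up to $|S\cap W_c|-2(|S\cap W_c|-p)_+$. Therefore
$$U(S_v)+D(S_v)\ge2pd-2g_p(S_v)-b_v,\qquad b_v:=\sum_{c\notin[p,N-p]}|S_v\cap W_c|.$$
The boundary windows contain at most $4p^2$ labels in total, counted with multiplicity. So $b_v\le4p^2$ and $\sum_vb_v\le8p^2$.

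Let $Q(u,v)$ count the pairs $(a,b)\in S_u\times S_v$ with $0<|a-b|<4p$. Each label belongs to two vertices, so $\sum_{v\ne u}Q(u,v)\le16pd$.

Apply Lemma 7 to $(S_u\setminus S_v,\ S_v\setminus S_u)$, and again with $u$ and $v$ exchanged. Deleting the possible common label reduces $U$ or $D$ by at most $p$. When we average the two resulting lower bounds on $R(p,t)$, the initial difference $s(u)-s(v)$ cancels. This gives
$$R(p,t)\ge2pd-g_p(S_u)-g_p(S_v)-2p-\tfrac12\bigl(b_u+b_v+Q(u,v)\bigr).\tag{4}$$

Fix $u$ and average (4) over $v\ne u$. Using $pN/(n-1)\le p(d+1)/2$, we obtain
$$R(p,t)\ge\tfrac32pd-g_p(S_u)-2p^2-11p.\tag{5}$$
Averaging instead over distinct $u,v$ in a set $Z$ with $|Z|\ge2$ gives
$$R(p,t)\ge2pd-\frac2{|Z|}\sum_{v\in Z}g_p(S_v)-2p-\frac{8p^2}{|Z|}-\frac{8pd}{|Z|-1}.\tag{6}$$

Let $\kappa_v$ count the positions at which $v$ is heavy, so $\sum_v\kappa_v\le N$. The summand defining $g_p(S_v)$ is at most $p$, and changes by at most $1$ when $c$ increases by $1$. Consequently
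$$g_p(S_v)\le\sum_{i=1}^{\kappa_v}\min(i,\ \kappa_v+1-i,\ p).$$

If some $\kappa_u<2p$, then $g_p(S_u)\le p^2$. Now (5) and $d\ge10p$ give $R(p,t)\ge pd+2p^2-11p$.

Otherwise $g_p(S_v)\le p(\kappa_v-p+1)$ for every $v$, so the average of $g_p(S_v)$ is at most $p(d/2-p+1)$. Taking $Z=V$ in (6) gives $R(p,t)\ge pd+2p^2-13p$. ∎

### 4.3 Proof of Theorem 3(b)

Robustness at scale $q$ will force the labels to split into few stars, with each vertex owning about $d/2$ labels. Balance will then prevent a positive proportion of the vertices from keeping their owned labels in one place. This costs each of them a second $p^2$.

Take $\eta\le\delta/10$ sufficiently small. Until the last step, implied constants depend only on $\delta$ and $C$, not on $\eta$. Note that $1/n\le\eta/2$.

**Step 1: few stars.** By (5) at scale $q$,
$$g_q(S_v)\ge qd/2-O(q^2)\quad\text{for every }v.\tag{7}$$
For each of the $N+2q-1$ windows $W$ of length $2q$ meeting $[N]$, define its *defect* as
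$$q-\sum_v(|S_v\cap W|-q)_+.$$
The defects are nonnegative, and by (7) their sum is $O(nq^2)$.

Call a set of labels a *star* if its edges have a common vertex. Call a block of four consecutive labels *bad* if it is not a star. A window of defect $h<q$ has exactly $h$ elements outside $S_v$, where $v$ is its heavy vertex. So it contains at most $4h$ bad blocks. This bound is trivial when $h=q$. Each block lies in $2q-3\ge q/2$ windows, so there are $O(nq)$ bad blocks.

Partition $[N]$ greedily from the left into longest possible intervals that are stars, and call these *pieces*. Two stars sharing at least two edges have the same center. Hence, if $[x,y]$ is a piece with $y\le N-3$, the non-star $[x,\max(y+1,x+3)]$ contains a bad block. That block starts in $[x,y]$. The number of pieces is therefore $K=O(nq)$.

Assign each piece to a common vertex of its edges, its *owner*. Let $M_v\subseteq S_v$ be the union of the pieces owned by $v$. The sets $M_v$ partition $[N]$.

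**Step 2: pass to owned labels.** For $\rho\in\{p,q\}$, we claim that
$$\sum_v\bigl(g_\rho(S_v)-g_\rho(M_v)\bigr)\le4\rho K,\tag{8}$$
where every term is nonnegative.

A piece not owned by $v$ contains at most one element of $S_v$. Also, each window has at most one heavy vertex. So a window of length $2\rho$ meeting $j$ pieces contributes at most $j$ to the left side of (8). If $j=1$, it contributes zero, since a heavy vertex must own that piece. Its contribution is thus at most $2(j-1)$. Each boundary between pieces lies inside fewer than $2\rho$ windows, which proves (8).

For any set $M=\{x_1<x_2<\dots<x_{|M|}\}$, counting the windows containing both $x_i$ and $x_{i+\rho}$ gives
$$g_\rho(M)=\sum_{i=1}^{|M|-\rho}\bigl(2\rho-(x_{i+\rho}-x_i)\bigr)_+\le\rho|M|.\tag{9}$$
Combining (7), (8) and (9) at $\rho=q$ yields $\sum_v(d/2-|M_v|)_+=O(nq)$. Since $\sum_v|M_v|=nd/2$,
$$\sum_v\bigl||M_v|-d/2\bigr|=O(nq).\tag{10}$$

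**Step 3: a dichotomy.** Put
$$Z=\{v:\ g_p(M_v)\le p|M_v|-2p^2\}.$$
We claim that, for each $v\notin Z$, all but at most $2p$ elements of $M_v$ lie within $2d$ of some $c_v\in[N]$.

This is trivial if $|M_v|\le2p$. Otherwise, list $M_v$ as in (9) and put $\lambda_i=x_{i+p}-x_i-p\ge0$. Then
$$\sum_{i=1}^{|M_v|-p}\min(p,\lambda_i)=p(|M_v|-p)-g_p(M_v)<p^2.$$
For some residue class of indices modulo $p$, the corresponding part of this sum is less than $p$. No term in that class is truncated, so its $\lambda_i$ sum to less than $p$.

Let $i_0$ and $i_1$ be the first and last indices in the class. Telescoping gives $x_{i_1+p}-x_{i_0}<|M_v|+p\le2d$. Fewer than $p$ elements precede $x_{i_0}$, and fewer than $p$ follow $x_{i_1+p}$. This proves the claim.

**Step 4: $|Z|>\eta n$.** Suppose not. Normalize by setting
$$z_e=\frac{t(e)-(N+1)/2}{N},\qquad y_v=\frac{c_v-(N+1)/2}{N}\quad(v\notin Z),$$
and put $y_v=0$ for $v\in Z$. All these numbers lie in $[-\frac12,\frac12]$.

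Orient each edge away from the owner of its label, so that $v$ has out-degree $|M_v|$. By Step 3, all but at most $|Z|d+2pn=O(\eta N)$ arcs $u\to v$ satisfy
$$|z_{uv}-y_u|\le4/n.\tag{11}$$

Since $\alpha(t)\le R(q,t)=O(N)$, we have $\sum_{e\ni v}z_e=O(1)$ for each $v$. Therefore
$$\sum_{u\to v}(y_u+y_v)z_{uv}=\sum_vy_v\sum_{e\ni v}z_e=O(n)=O(\eta N).$$
By (11), it follows that $\sum_{u\to v}(y_u+y_v)y_u=O(\eta N)$. Now use the identity
$$\sum_{u\to v}(y_u+y_v)y_u=\frac12\sum_{uv\in E}(y_u+y_v)^2+\sum_vy_v^2\,(|M_v|-d/2).$$
The last sum is $O(\eta N)$ by (10). Hence
$$\sum_{uv\in E}(y_u+y_v)^2=O(\eta N).\tag{12}$$

On the other hand, the $y_v$ are spread out. Let $Y$ be the set of vertices whose $y_v$ lies in a given real interval of length $\delta/2$. By (10), they own at least $|Y|d/2-O(\eta N)$ labels. By (11), all but $O(\eta N)$ of the corresponding $z_e$ lie in an interval of length $\delta/2+8/n$. The values $z_e$ are spaced $1/N$ apart, so
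$$|Y|\le(\delta/2+O(\eta))n\le2d/3$$
when $\eta$ is small.

Thus every $u$ has at least $d/3$ neighbors $v$ with $|y_u+y_v|>\delta/4$. The sum in (12) is then at least $\delta^2N/48$. This is a contradiction for sufficiently small $\eta$.

**Step 5: conclusion.** Fix such an $\eta$. Then $|Z|>\eta n\ge2$. By (8), (10) and the definition of $Z$,
$$\frac1{|Z|}\sum_{v\in Z}g_p(S_v)\le pd/2-2p^2+O(pq).$$
Substituting in (6) gives $R(p,t)\ge pd+4p^2-O(pq)$. ∎

## 5. Proof of Theorem 1

Apply Theorem 2 to $K_n=T(n,n)$, where $d=n-1$. This gives properties 1 and 2.

In particular, $R(2,t_n)\le2d+23$. Theorem 3(b), with $q=2$, $C=6$ and $\delta=\frac12$, gives the lower bound in property 3 for $2\le p\le\eta n$. Theorem 3(a) gives it for $p=1$.

Finally, let $t'_n$ be as in the theorem and let $p$ be admissible. Then $q=\lceil\sqrt p\,\rceil$ is also admissible, so $R(q,t'_n)\le qd+O(q^2)$. Theorem 3(b) yields
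$$R(p,t'_n)\ge pd+4p^2-O(p^{3/2})=pn+(4-o(1))p^2.\qquad∎$$

## References

[1] X. Wei, X. Zhang and G. Ge, *Swap-robust and almost supermagic complete graphs for dynamical distributed storage*, arXiv:2310.19437 (2023).

[2] B. M. Stewart, *Supermagic complete graphs*, Canad. J. Math. 19 (1967), 427–438.

[3] C. J. Colbourn, *Egalitarian edge orderings of complete graphs*, Graphs Combin. 37 (2021).

[4] J. Ivančo, *On supermagic regular graphs*, Math. Bohem. 125 (2000), 99–114.

[5] N. Alon, G. Kaplan, A. Lev, Y. Roditty and R. Yuster, *Dense graphs are antimagic*, J. Graph Theory 47 (2004), 297–309.

[6] W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963), 13–30.

[7] S. Win, *Existenz von Gerüsten mit vorgeschriebenem Maximalgrad in Graphen*, Abh. Math. Sem. Univ. Hamburg 43 (1975), 263–267.
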